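# Optimal mass bounds for all radially and orbitally excited $c\bar b$ states in the non relativistic quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every level of the Coulomb plus linear Hamiltonian is strictly convex in the reduced mass $\mu$ and strictly concave in $\mu^{-1/3}$. This holds for all radial and orbital quantum numbers and all positive couplings. Each spin-averaged $c\bar b$ mass therefore lies in an explicit interval fixed by the corresponding $c\bar c$ and $b\bar b$ masses and the quark masses. The interval contains no parameter of the potential and cannot be narrowed. In particular, the inequality $2M_{c\bar b}>M_{c\bar c}+M_{b\bar b}$, known for the lowest level of each partial wave, holds for every radial excitation. The proof uses an exact formula for the mass derivative of the wave function, obtained by continuing the radial equation to negative $r$. A counterexample shows that concavity of the potential alone would not suffice.

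*Keywords:* $B_c$ meson; non relativistic quark model; Cornell potential; mass inequalities.

## 1. INTRODUCTION

The $c\bar b$ mesons lie between charmonium and bottomonium in reduced mass, so they test whether a single potential binds all heavy flavours. The test now reaches excited states. CMS and LHCb have observed the $2S$ levels [1,2], and ATLAS has measured $M(B_c^*)-M(B_c)=64.5\pm1.4^{+1.0}_{-1.4}$ MeV [3].

Monteiro, Bhat and Vijaya Kumar [4] computed the $c\bar b$ spectrum in a non relativistic quark model (NRQM) with one gluon exchange and linear confinement. They diagonalized a $15\times15$ matrix for one set of parameters. Later calculations use refined potentials [5], and lattice QCD gives the lowest levels [6]. A computation for one parameter set does not show which masses the model as a whole permits.

Rigorous results on that question concern the lowest levels. In any flavour independent potential, the lowest level of each partial wave obeys

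$$2M_{c\bar b}\ge M_{c\bar c}+M_{b\bar b}\tag{1}$$

[7,8]. Witten obtained the QCD analogue for pseudoscalar ground states [9]. For concave potentials, Common and Martin proved that $\mu^{1/3}T$ increases with $\mu$, where $T$ is the ground state kinetic energy [10,11]. Bagan et al. derived an upper bound, which together with (1) places the $1S$ centroid between 6.26 and 6.43 GeV [12]. Interpolation in the reduced mass has also been used phenomenologically [13,14].

The variational proof of (1) fails for radial excitations, because their second order energy contains terms of both signs. The review of Nussinov and Lampert [15] notes that (1) is in general false for the first radial excitation. It proves (1) for sums of the first $n$ levels, and checks it level by level for pure Coulomb and oscillator potentials, where scaling applies. We know of no earlier proof for an individual radial excitation of the Coulomb plus linear potential.

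Our aim is to prove, for every level of this potential, a strengthened form of (1) and a matching upper bound, both with optimal constants.

The paper has five sections. Section 2 sets up the Hamiltonian and constructs the mass derivative of the wave function. Section 3 proves the bounds and compares them with data. Section 4 discusses their range of validity, and Section 5 concludes.

## 2. THEORETICAL BACKGROUND

### 2.1 The Hamiltonian

Put $\kappa=1/(2\mu)$ and $L=l(l+1)$, with $l=0,1,2,\dots$. The radial Hamiltonian is

$$H=\kappa K+V,\qquad K=-\frac{d^2}{dr^2}+\frac{L}{r^2},\qquad V=-\frac ar+\sigma r,\tag{2}$$

where $a=4\alpha_s/3>0$ and $\sigma>0$. If $E(\kappa)$ is its $n$th eigenvalue, the $nl$ mass is

$$M_{i\bar j}=m_i+m_j+V_0+E(\kappa_{ij}),\qquad \kappa_{ij}=\frac1{2m_i}+\frac1{2m_j}.\tag{3}$$

The constants $a,\sigma,V_0$ are flavour independent. The spin-spin, spin-orbit and tensor forces have zero trace in each multiplet. To first order in these forces, (3) is therefore the centroid of the multiplet.

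We use the following standard facts. The operator $H$ is defined by its quadratic form, whose domain does not depend on $\kappa$. Its eigenvalues are simple. Hence $E$ and the real normalized eigenfunction $u$ are analytic in $\kappa$, the latter in the form norm (Ref. [16], Sec. VII.4). At the origin $u=O(r^{l+1})$ and $u'=O(r^l)$, and both decay exponentially at infinity.

Write $\langle f\rangle=\int_0^\infty fu^2\,dr$, and let a dot denote $\partial/\partial\kappa$. By the Feynman–Hellmann theorem the kinetic energy is $T=\kappa\dot E>0$. Thus $\langle V\rangle=E-\kappa\dot E$, and

$$-\kappa\ddot E=2\int_0^\infty Vu\dot u\,dr .\tag{4}$$

Dividing $H$ by a positive constant preserves the form (2) and the eigenfunctions. We may therefore evaluate derivatives at $\kappa=1$, with $a$ and $\sigma$ arbitrary. The radial equation is then

$$u''=Qu,\qquad Q(r)=\frac L{r^2}-\frac ar+\sigma r-E .\tag{5}$$

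Differentiating $Hu=Eu$ and using $Ku=(E-V)u$ gives

$$(H-E)\dot u=(V-\langle V\rangle)u,\qquad \int_0^\infty u\dot u\,dr=0 .\tag{6}$$

### 2.2 Reduction to a third order equation

We solve (6) directly, in the spirit of Dalgarno and Lewis [17]. Define

$$\mathcal Af=2Qf'+Q'f-\tfrac12f''' .$$

This is Appell's operator, which annihilates products of solutions of (5) [18]. The next lemma is a form of the hypervirial theorem [19].

**Lemma 1.** *Let $f$ be smooth on $(0,\infty)$, with $f/r$, $f'$ and $rf''$ bounded and $(\mathcal Af)u\in L^2$. Then $z_f=\frac12f'u-fu'$ belongs to the domain of $H$, and*

$$(H-E)z_f=(\mathcal Af)u,\qquad \langle\mathcal Af\rangle=0,\qquad \int_0^\infty uz_f\,dr=\langle f'\rangle .\tag{7}$$

*Proof.* By (5),

$$z_f'=\tfrac12f''u-\tfrac12f'u'-fQu,\qquad z_f''=\left(\tfrac12f'''-\tfrac32f'Q-fQ'\right)u-fQu' .$$

Therefore $-z_f''+Qz_f=(\mathcal Af)u$. At the origin $z_f=O(r^{l+1})$ and $z_f'=O(r^l)$, and both decay exponentially. So $z_f$ is in the form domain. Since $(\mathcal Af)u\in L^2$, it is also in the operator domain.

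The scalar product of the first identity with $u$ gives the second. The third follows by integration by parts. ∎

For $f=r$ we have

$$\mathcal Ar=2(V-E)+rV'=3\sigma r-\frac ar-2E,\tag{8}$$

and (7) gives the virial theorem $2T=\langle rV'\rangle$. To solve (6) we need a second function, whose image under $\mathcal A$ is a different combination of $1$, $r$ and $1/r$.

### 2.3 Continuation to negative $r$

Consider (5) at $r=-s$, with the same energy $E$:

$$\varphi''=P\varphi,\qquad P(s)=\frac L{s^2}+\frac as-\sigma s-E,\qquad s>0.\tag{9}$$

Let $\varphi$ be the real regular solution, $\varphi=s^{l+1}(1+O(s))$.

For large $s$ the function $q=-P$ is positive, and $q^{-1/4}(q^{-1/4})''=O(s^{-5/2})$ is integrable. The Liouville–Green theorem (Ref. [20], Ch. 6) then gives

$$\varphi=O(s^{-1/4}),\qquad\varphi'=O(s^{1/4})\qquad(s\to\infty).\tag{10}$$

The following quantities are therefore finite and positive:

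$$I_1=\int_0^\infty\frac{\varphi^2}{s}\,ds,\qquad I_2=\int_0^\infty\frac{\varphi^2}{s^2}\,ds,\qquad J=\delta_{l0}+\int_0^\infty\varphi^2\left(\frac a{s^2}+\frac{2L}{s^3}\right)ds .$$

For $l=0$ the term $\delta_{l0}$ is positive, and for $l\ge1$ the term containing $L$ is positive. In both cases

$$J>aI_2 .\tag{11}$$

Now define

$$h(r)=\int_0^\infty\varphi(s)^2\left(\frac1s-\frac1{r+s}\right)ds,\qquad r\ge0 .\tag{12}$$

Differentiation under the integral sign gives, for $r>0$,

$$0<h'<h'(0)=I_2,\qquad 0<-rh''\le2I_2,\qquad 0<r^2h'''\le6I_2 ,\tag{13}$$

and $h(0)=0$. These signs do not depend on how many nodes $u$ has.

The Stieltjes transform of a solution of a differential equation with rational coefficients satisfies an inhomogeneous version of that equation. This is the classical mechanism behind functions of the second kind. Here it produces exactly the inhomogeneous term that we need.

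**Lemma 2.** $\ \mathcal Ah=\sigma I_1-J/r$.

*Proof.* Let $\mathcal Bg=2Pg'+P'g-\frac12g'''$ act on the variable $s$. Equation (9) gives $\mathcal B(\varphi^2)=0$. Consequently, for any smooth $g$,

$$\varphi^2\,\mathcal Bg=\frac d{ds}\left[(P\varphi^2-\varphi'^2)g+\varphi\varphi'g'-\tfrac12\varphi^2g''\right].$$

Take $g=k=1/(r+s)$ with $r>0$ fixed. By (10) the bracket vanishes at infinity. As $s\to0$ it tends to $-\delta_{l0}/r$. Hence

$$\int_0^\infty\varphi^2\,\mathcal Bk\,ds=\frac{\delta_{l0}}r .\tag{14}$$

Next let $\mathcal A$ act on the $r$ dependence of $k$. The third derivatives cancel in the difference

$$\mathcal Ak-\mathcal Bk=\frac{Q'(r)-P'(s)}{r+s}-\frac{2[Q(r)-P(s)]}{(r+s)^2}.$$

The two numerators are

$$Q(r)-P(s)=(r+s)\left[\sigma-\frac a{rs}+\frac{L(s-r)}{r^2s^2}\right],$$

$$Q'(r)-P'(s)=2\sigma+a\left(\frac1{r^2}+\frac1{s^2}\right)-2L\left(\frac1{r^3}-\frac1{s^3}\right).$$

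On substitution the pole at $r+s=0$ disappears:

$$\mathcal Ak-\mathcal Bk=\frac{a(r+s)}{r^2s^2}-\frac{2L(s^2-r^2)}{r^3s^3}=\frac1r\left(\frac a{s^2}+\frac{2L}{s^3}\right)+\frac{Q'(r)-\sigma}s .$$

Since $\mathcal A(1/s)=Q'(r)/s$, we obtain

$$\mathcal A\left(\frac1s-k\right)=\frac\sigma s-\frac1r\left(\frac a{s^2}+\frac{2L}{s^3}\right)-\mathcal Bk .$$

Multiply by $\varphi^2$, integrate over $s$, and use (14). All the integrals converge absolutely. ∎

### 2.4 The mass derivative of the wave function

**Lemma 3.** *Let*

$$\xi(r)=\frac r3+\frac{2a}{3J}\,h(r).\tag{15}$$

*Then $\xi(0)=0$,*

$$\tfrac13<\xi'<1\quad(r\ge0),\qquad \xi''<0<\xi'''\quad(r>0),\tag{16}$$

*and*

$$\mathcal A\xi=V-\langle V\rangle,\qquad \dot u=\tfrac12\xi'u-\xi u'-\langle\xi'\rangle u .\tag{17}$$

*Proof.* The inequalities (16) follow from (11) and (13). By (8) and Lemma 2,

$$\mathcal A\xi=\sigma r-\frac a{3r}-\frac{2a}{3r}+\text{const}=V+\text{const}.$$

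Lemma 1 applies to $\xi$, and $\langle\mathcal A\xi\rangle=0$ fixes the constant as $-\langle V\rangle$.

By (6) and (7), $\dot u-z_\xi$ lies in the kernel of $H-E$, so it is a multiple of $u$. The condition $\int u\dot u\,dr=0$ fixes the multiple as $-\langle\xi'\rangle$. ∎

## 3. RESULTS AND DISCUSSION

### 3.1 Mass dependence of the levels

**Theorem 1.** *For all $a,\sigma,\kappa>0$ and all $n$ and $l$,*

$$\frac23\,\dot E<-\kappa\ddot E<2\dot E .\tag{18}$$

*Equivalently, $E$ is strictly concave in $\mu^{-1/3}$ and strictly convex in $\mu$, with nonzero second derivative in each case. In particular $\mu^{1/3}T$ increases and $T/\mu$ decreases with $\mu$.*

*Proof.* Set $\kappa=1$, so that $\dot E=T$. Insert (17) into (4) and integrate by parts. The boundary term $\xi Vu^2$ vanishes at both ends, and

$$-\ddot E=\langle\xi V'\rangle+2\,\mathrm{Cov}(\xi',V),\tag{19}$$

where

$$\mathrm{Cov}(f,g)=\langle fg\rangle-\langle f\rangle\langle g\rangle=\tfrac12\iint[f(r)-f(t)][g(r)-g(t)]\,u(r)^2u(t)^2\,dr\,dt .$$

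*Upper bound.* By (16), $\xi<r$ and $\xi'$ is decreasing, while $V$ is increasing. The covariance in (19) is therefore negative, and

$$-\ddot E<\langle rV'\rangle=2T .$$

*Lower bound.* Since $\langle V\rangle=E-T$, Eq. (19) can be written as

$$-\ddot E=\langle\xi V'+2\xi'(V-E)\rangle+2T\langle\xi'\rangle .$$

The definition of $\mathcal A$ gives

$$\xi V'+2\xi'(V-E)=\mathcal A\xi+\tfrac12\xi'''+\frac{2L(\xi-r\xi')}{r^3}.$$

Using $\langle\mathcal A\xi\rangle=0$, we arrive at the exact formula

$$-\ddot E=2T\langle\xi'\rangle+\tfrac12\langle\xi'''\rangle+2L\left\langle\frac{\xi-r\xi'}{r^3}\right\rangle .\tag{20}$$

Each term is finite by (13). The first exceeds $2T/3$ and the second is positive, by (16). The third is nonnegative because $\xi$ is concave and $\xi(0)=0$. This proves (18).

Finally, the second derivatives of $E$ with respect to $\kappa^{1/3}$ and $1/\kappa$ are positive multiples of $\kappa\ddot E+\frac23\dot E$ and $\kappa\ddot E+2\dot E$. The same two expressions give the signs of the $\kappa$ derivatives of $\kappa^{-1/3}T$ and $\kappa T$. ∎

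For the ground state, the first inequality in (18) is the Common–Martin result [10]. The new content of the theorem lies in the radial excitations.

The virial theorem gives $\sigma\langle r\rangle=(E+T)/2$ and $a\langle1/r\rangle=(3T-E)/2$. Theorem 1 therefore also shows that, in every state, $\langle r\rangle$ decreases and $\langle1/r\rangle$ increases with $\mu$.

### 3.2 Mass spectra

Fix a level $nl$ and let $\rho=m_b/m_c>1$. Define

$$\overline M=\tfrac12(M_{c\bar c}+M_{b\bar b}),\qquad D=2(m_b-m_c)-(M_{b\bar b}-M_{c\bar c}),$$

$$c_-=\frac{[(1+\rho)/2]^{1/3}-1}{\rho^{1/3}-1}-\frac12,\qquad c_+=\frac{\rho-1}{2(\rho+1)} .$$

**Theorem 2.** *For every level $nl$ and all $a,\sigma>0$ and $V_0$, one has $D>0$ and*

$$\boxed{\ \overline M+c_-D<M_{c\bar b}<\overline M+c_+D\ }\tag{21}$$

*with $c_->0$. In particular (1) holds strictly for every level.*

*The bounds are optimal. Given the level, the quark masses, and values of $M_{c\bar c}$ and $M_{b\bar b}$ with $D>0$, every $M_{c\bar b}$ in the interval (21) occurs for some $a,\sigma>0$ and $V_0$.*

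*Proof.* By (3), $D=E(\kappa_{cc})-E(\kappa_{bb})$, which is positive because $\dot E>0$. Also

$$M_{c\bar b}=\overline M+\left(\theta-\tfrac12\right)D,\qquad\theta=\frac{E(\kappa_{cb})-E(\kappa_{bb})}{E(\kappa_{cc})-E(\kappa_{bb})} .$$

The three values of $\kappa$ are in the ratio $\kappa_{bb}:\kappa_{cb}:\kappa_{cc}=1:(1+\rho)/2:\rho$. Strict concavity in $\kappa^{1/3}$ gives

$$\theta>\frac{\kappa_{cb}^{1/3}-\kappa_{bb}^{1/3}}{\kappa_{cc}^{1/3}-\kappa_{bb}^{1/3}}=\frac12+c_- .$$

Strict convexity in $\mu$ gives

$$\theta<\frac{\mu_{bb}-\mu_{cb}}{\mu_{bb}-\mu_{cc}}=\frac{m_b}{m_b+m_c}=\frac12+c_+ .$$

The constant $c_-$ is positive because the cube root is strictly concave.

For optimality, note that $\theta$ is continuous in $(a,\sigma)$. As $a\to0$ the level tends to that of the linear potential, which is proportional to $\kappa^{1/3}$. Hence $\theta\to\frac12+c_-$.

As $\sigma\to0$ the level tends to the Coulomb value $-\mu a^2/[2(n+l)^2]$. This follows from the min-max principle with compactly supported trial functions. Hence $\theta\to\frac12+c_+$, and $\theta$ takes every intermediate value.

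The substitution $(a,\sigma)\to(ta,t^3\sigma)$ multiplies all energies by $t^2$ and leaves $\theta$ fixed. It can be used to match $D$, and $V_0$ then matches $\overline M$. ∎

Table 1 evaluates (21) for the Cornell quark masses $m_c=1.84$ GeV and $m_b=5.18$ GeV quoted in Ref. [5]. These give $c_-=0.0830$ and $c_+=0.2379$.

The quarkonium inputs are spin averages of the masses in Ref. [21]. The measured $c\bar b$ centroids combine Refs. [2,3,21]. For $2S$, the splitting of Ref. [3] is added to the lower peak of Ref. [2] to account for the undetected photon.

**Table 1.** Spin-averaged masses in MeV. The $3S$ row is only indicative, since it uses the vector masses and $\psi(4040)$ lies above threshold.

| Level | $M_{c\bar c}$ | $M_{b\bar b}$ | Bounds (21) | Ref. [4] | Ref. [5] | Experiment |
|---|---|---|---|---|---|---|
| $1S$ | 3068.7 | 9445.0 | 6282 – 6329 | 6337 | 6316 | 6323 |
| $1P$ | 3525.3 | 9899.7 | 6738 – 6785 | 6715 | 6738 | – |
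| $2S$ | 3674.0 | 10017.3 | 6874 – 6926 | 6888 | 6890 | 6897 |
| $3S$ | 4040 | 10355 | 7228 – 7284 | 7327 | 7273 | – |

Both measured centroids lie inside their intervals. Without any input for the quark masses, Theorem 2 still places the $2S$ centroid above $\overline M\simeq6846$ MeV.

Reference [4] uses $m_c=1.48$ GeV and $m_b=4.75$ GeV, so its entries need not lie in these intervals. With those quark masses the upper bound for $1S$ becomes 6300 MeV, which is below the measured centroid. No choice of $\alpha_s$, $\sigma$ and $V_0$ in (3) can then reproduce all three $1S$ centroids.

### 3.3 Wave functions at the origin and hyperfine splittings

Decay constants and production rates depend on $C=\lim_{r\to0}u^2/r^{2l+2}$. For $l=0$ this is $|R(0)|^2$, where $R=u/r$.

Rosner, Quigg and Thacker showed that $C/\mu$ increases with $\mu$ for the ground state of a concave potential [22]. Excited $S$ levels are discussed in Ref. [23]. Lemma 3 gives two-sided bounds for all states of (2) as a by-product.

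**Corollary 1.** *For every $n$ and $l$,*

$$\frac{2l+3}3<\frac{d\ln C}{d\ln\mu}<2l+3 .\tag{22}$$

*Proof.* The Frobenius series of $u$ depends analytically on $\kappa$, so $\dot C/C=2\lim_{r\to0}\dot u/u$. As $r\to0$ we have $\xi u'/u\to(l+1)\xi'(0)$. Equation (17) then gives

$$\frac{d\ln C}{d\ln\mu}=-\frac{\dot C}{C}=(2l+1)\xi'(0)+2\langle\xi'\rangle .$$

Now apply (16). ∎

To first order, the $nS$ hyperfine splitting is $\Delta_{i\bar j}=8\alpha_sC/(9m_im_j)$. With a common $\alpha_s$, the monotonicity of $C/\mu$ yields

$$\frac{2m_c}{m_b+m_c}\,\Delta_{c\bar c}<\Delta_{c\bar b}<\frac{2m_b}{m_b+m_c}\,\Delta_{b\bar b}\qquad\text{for every }n .\tag{23}$$

With the inputs of Table 1, the $1S$ interval is 59–91 MeV, and the measured value is 64.5 MeV [3]. The $2S$ interval is 25–36 MeV, with an experimental error of about 6 MeV on its upper end. References [2,3] together give about 34 MeV.

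## 4. THEORETICAL UNCERTAINTIES IN THE PREDICTIONS OF THE MODEL

Theorems 1 and 2 involve no basis truncation and no semiclassical approximation. The remaining uncertainties are those of the model (3).

It omits spin independent relativistic corrections, including the contact term of Ref. [4], and the coupling to open flavour channels. The numerical bounds also depend on the quark masses. Raising $m_b$ by 10 MeV raises the lower and upper bounds in Table 1 by about 2 and 5 MeV. We now examine two further assumptions.

### 4.1 Running of the coupling

Many fits use a different $\alpha_s$ for each family. The lower bound survives this change.

**Corollary 2.** *Let $\sigma$ and $V_0$ be flavour independent, and let $\sqrt a$ be a convex function of $\mu^{-1/3}$. Then $M_{c\bar b}\ge\overline M+c_-D$ for every level.*

*Proof.* Put $y=\kappa^{1/3}$ and $g=\sqrt a$. At fixed $\sigma$, scaling gives $E=y\,F(g/y)$ for some function $F$. Since $\partial_y^2E=g^2F''/y^3$, Theorem 1 implies $F''<0$. Therefore $E$ is jointly concave in $(y,g)$.

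The level $E$ also decreases with $g$. For convex $g(y)$, the function $E(y,g(y))$ is thus concave in $y$, and the interpolation in Theorem 2 applies. ∎

The hypothesis holds for the one-loop coupling at a scale $p\propto\mu$, with a fixed number of flavours. In that case $g\propto t^{-1/2}$, where $t=\frac13\ln(p/\Lambda)=\ln(y_0/y)$ for a constant $y_0$. Then

$$g''\propto y^{-2}t^{-5/2}(3-2t),$$

which is nonnegative for $\Lambda<p\le e^{9/2}\Lambda\simeq90\Lambda$.

### 4.2 Shape of the potential

Unlike the ground state inequality, Theorem 2 does not extend to all concave potentials. The following example uses Zel'dovich's level rearrangement [24].

**Proposition.** *There are an increasing, concave, confining potential and two quark masses for which the $2S$ level violates (1).*

*Proof.* Take $l=0$ and $V_\varepsilon=\min(r-1,0)+\varepsilon r$ with $\varepsilon>0$. Let $w$ be the regular zero energy solution for $\varepsilon=0$. It is linear for $r\ge1$. Let $N$ be its number of positive zeros.

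By Sturm comparison there is a largest value $\kappa_*$ at which $w'(1)=0$. For $\kappa>\kappa_*$ we have $N=0$, and for $\kappa$ slightly below $\kappa_*$ we have $N=1$. In both cases $w'(1)\ne0$. Fix such a $\kappa$.

Let $-z_1>-z_2>\dots$ be the zeros of the Airy function. Consider the regular solution $f$ at energy $x(\varepsilon^2\kappa)^{1/3}$, where $x>0$ differs from every $z_j$. Choose $r_0>1$ beyond the zeros of $w$. As $\varepsilon\to0$, $f$ converges to $w$ in $C^1[0,r_0]$, so it has $N$ zeros in $(0,r_0)$.

For $r>r_0$ put $t=(\varepsilon/\kappa)^{1/3}r$. The equation becomes $f_{tt}=(t-x)f$. The initial point tends to $t=0$, and the initial value of $f/f_t$ tends to $0$ from above.

After normalization, $f$ therefore converges to the solution vanishing at $t=0$. That solution has $\#\{j:z_j<x\}$ positive zeros, all simple, and it grows at infinity. At some fixed $t_1>x$ we thus have $ff_t>0$ for small $\varepsilon$, which excludes later zeros.

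By the oscillation theorem, $N+\#\{j:z_j<x\}$ eigenvalues lie below the chosen energy. Hence

$$E_{N+j}(\kappa)\,(\varepsilon^2\kappa)^{-1/3}\to z_j\qquad(\varepsilon\to0).$$

Choose the quark masses so that $\kappa_{bb}=\kappa_*-3\delta$ and $\kappa_{cc}=\kappa_*+\delta$, with $\delta>0$ small. Then $\kappa_{cb}=\kappa_*-\delta$, and for the $2S$ level

$$\varepsilon^{-2/3}\left(2M_{c\bar b}-M_{b\bar b}-M_{c\bar c}\right)\to2z_1\kappa_{cb}^{1/3}-z_1\kappa_{bb}^{1/3}-z_2\kappa_{cc}^{1/3}.$$

As $\delta\to0$ the right side tends to $(z_1-z_2)\kappa_*^{1/3}<0$. Fixing first $\delta$ and then $\varepsilon$ small enough gives the violation. ∎

This potential has a negative Laplacian at $r=1$. We have not determined whether (1) holds level by level for all concave potentials with nonnegative Laplacian.

## 5. CONCLUSIONS

For the Coulomb plus linear potential, the mass derivative of every eigenfunction is given exactly by (12), (15) and (17). The fixed signs of the derivatives of $\xi$ take the place of the variational principle, which does not control individual radial excitations.

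The resulting interval (21) is exactly the set of values that the model allows for a $c\bar b$ centroid, once the quark masses and the two corresponding quarkonium levels are given. It extends the Bertlmann–Martin–Nussinov and Common–Martin inequalities to the whole spectrum of this model. It also replaces a spectrum computed for one parameter set by a statement valid for all couplings.

The intervals are about 50 MeV wide and contain both measured centroids. They are exact constraints on the model, and are not meant to compete in precision with lattice QCD. A violation would require a flavour dependent force, a different shape of the potential, or relativistic or threshold effects.

## References

1. CMS Collaboration, *Phys. Rev. Lett.* **122**, 132001 (2019).
2. LHCb Collaboration, *Phys. Rev. Lett.* **122**, 232001 (2019).
3. ATLAS Collaboration, arXiv:2605.16228.
4. A. P. Monteiro, M. Bhat and K. B. Vijaya Kumar, "Mass spectra and decays of ground and orbitally excited $c\bar b$ states in non relativistic quark model", *Int. J. Mod. Phys. A* **32**, 1750021 (2017).
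5. E. J. Eichten and C. Quigg, *Phys. Rev. D* **99**, 054025 (2019).
6. R. J. Dowdall, C. T. H. Davies, T. C. Hammant and R. R. Horgan, *Phys. Rev. D* **86**, 094510 (2012).
7. R. A. Bertlmann and A. Martin, *Nucl. Phys. B* **168**, 111 (1980).
8. S. Nussinov, *Phys. Rev. Lett.* **52**, 966 (1984).
9. E. Witten, *Phys. Rev. Lett.* **51**, 2351 (1983).
10. A. K. Common and A. Martin, *J. Math. Phys.* **30**, 801 (1989).
11. A. Martin, arXiv:0705.2353, Sec. 4.
12. E. Bagan, H. G. Dosch, P. Gosdzinsky, S. Narison and J.-M. Richard, *Z. Phys. C* **64**, 57 (1994); J.-M. Richard, arXiv:hep-ph/9411216.
13. W. Kwong and J. L. Rosner, *Phys. Rev. D* **44**, 212 (1991).
14. W.-X. Zhang, W.-N. Liu and D. Jia, arXiv:2604.00962.
15. S. Nussinov and M. A. Lampert, *Phys. Rep.* **362**, 193 (2002), Sec. 2.
16. T. Kato, *Perturbation Theory for Linear Operators*, 2nd edn. (Springer, 1976).
17. A. Dalgarno and J. T. Lewis, *Proc. R. Soc. Lond. A* **233**, 70 (1955).
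18. P. Appell, *C. R. Acad. Sci. Paris* **91**, 211 (1880).
19. J. O. Hirschfelder, *J. Chem. Phys.* **33**, 1462 (1960).
20. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
21. S. Navas et al. (Particle Data Group), *Phys. Rev. D* **110**, 030001 (2024).
22. J. L. Rosner, C. Quigg and H. B. Thacker, *Phys. Lett. B* **74**, 350 (1978).
23. V. Gupta and G. Sánchez-Colón, arXiv:0907.4786.
24. Ya. B. Zel'dovich, *Sov. Phys. Solid State* **1**, 1497 (1960); M. Combescure, A. Khare, A. Raina, J.-M. Richard and C. Weydert, arXiv:cond-mat/0701006.
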